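\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Endpoint Fourier Decay in High Codimension]{Ahlfors Regular Measures with Endpoint Fourier Decay in High Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitsis asked for which $s$ there is an Ahlfors $s$-regular measure on $\RR^d$ whose Fourier transform is $O(|\xi|^{-s/2})$. We construct such measures on $\RR^{k+m}$ for every real $s\in[k,k+m)$, provided that $m$ is at most the Hurwitz--Radon number of $k$. This answers the question for all $s\geq d/2$ in $\RR^4$, $\RR^8$ and $\RR^{16}$, and for all $s\geq d-2$ in every even dimension $d\geq4$. It also gives examples of arbitrarily large codimension. Some of the examples have integer dimension and lie in spaces where no smooth submanifold of that dimension is a Salem set.
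\end{abstract}
\maketitle

\section{Introduction}

The size of a set limits the Fourier decay of the measures it carries. If $\mu$ is a probability measure on a compact set $E\subset\RR^d$ of Hausdorff dimension $s<d$, then a bound $|\widehat\mu(\xi)|\lesssim|\xi|^{-t/2}$ forces $t\leq s$. The set $E$ is a \emph{Salem set} if every $t<s$ is attained by some such measure. Surface measure on the sphere, with $s=d-1$, does better in two ways. It has the \emph{endpoint decay}
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}\qquad(\xi\neq0),
\end{equation}
and it is \emph{Ahlfors $s$-regular}, meaning that
\begin{equation}\label{regular}
\mu(B(x,r))\approx r^s\qquad(x\in\operatorname{supp}\mu,\ 0<r\leq1).
\end{equation}
Mitsis \cite{Mitsis} asked for which $s\in(0,d)$ a measure can satisfy both conditions. The problem is repeated by Mattila \cite{Mattila}, by Chen and Seeger \cite{ChenSeeger}, and by Fraser and Nguyen \cite[Problem 1.1]{FraserNguyen}.

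Salem sets exist in every dimension \cite{Salem,Kahane}, and several constructions come close to what Mitsis asks. K\"orner \cite{Korner}, Chen \cite{Chen}, and Chen and Seeger \cite{ChenSeeger} obtain \eqref{decay} and the upper bound in \eqref{regular} on sets of Hausdorff dimension $s$, but not the lower bound. Shmerkin and Suomala \cite{SS} construct Ahlfors regular Salem sets of dimension at most two, with a loss in \eqref{decay}. The only published examples we know of with both properties are smooth measures on curved submanifolds.

In higher codimension even these examples are scarce. Write a positive integer $k$ as an odd multiple of $2^{4a+b}$ with $0\leq b\leq3$. Its \emph{Hurwitz--Radon number} is
\[ \rho(k)=8a+2^b. \]
Denson \cite[Theorem 1.4]{DensonManifold} proved that $\RR^{k+m}$ contains a smooth $k$-dimensional submanifold which is a Salem set if and only if
\begin{equation}\label{smooth}
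m\leq\rho(k/2)+1,
\end{equation}
where $\rho(k/2)=0$ for odd $k$. Our result holds under a weaker condition than \eqref{smooth}, and it covers every real dimension from $k$ up to $k+m$.

\begin{theorem}\label{main}
Let $k$ and $m$ be positive integers with $m\leq\rho(k)$, and let $d=k+m$. For every real $s$ with $k\leq s<d$, there is a compactly supported probability measure on $\RR^d$ satisfying \eqref{decay} and \eqref{regular}.
\end{theorem}

Let us describe the method. At scale $r$, our measure consists of flat $k$-dimensional plates of thickness about $r$ and mass about $r^{s/2}$. The Fourier transform of a plate concentrates near its normal space. We tilt the plates so that each frequency of size $1/r$ is nearly normal to only boundedly many of them. The normal spaces are drawn from the Hurwitz--Radon families which Ovsienko and Tabachnikov \cite{OT} used to construct skew fibrations.

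The main difficulty comes from the codimension. Two distinct slopes in such a family differ by a matrix of rank $m$, so for $m\geq2$ plates of different slopes cannot be joined along a face. Our plates therefore have sharp edges, and the resulting Fourier tails are too large to sum in absolute value. We make the tails cancel by translating the plates at random. Random translations were used to construct Salem sets by Bluhm \cite{Bluhm}, and square root cancellation is commonly obtained from a concentration inequality and a union bound, as in \cite{ChenSeeger,DensonPatterns}. A union bound over all frequencies would cost a factor $\sqrt{\log(1/r)}$. We avoid this loss by applying the argument to clusters of plates, one cluster size at a time. The loss for a cluster then depends only on its size, and the smallness of its tail more than compensates.

\medskip
\noindent\textbf{Remarks on the Theorem.}
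\begin{enumerate}
\item[1.] We do not determine all the pairs $(s,d)$ in Mitsis's problem. Since $\rho(k)\leq k$, the theorem says nothing about $s<d/2$. It also leaves open the case $d=1$ and, for example, the range $s<2$ in $\RR^3$. We make no claim that the condition $m\leq\rho(k)$ is necessary.
\item[2.] The supports are homeomorphic to the Cantor set, even when $s$ is an integer. This follows from \eqref{separation} below.
\item[3.] A measure satisfying \eqref{regular} is comparable to $\mathcal H^s$ on its support. Fraser and Nguyen \cite[Problems 1.2 and 1.3]{FraserNguyen} conjectured that a set of positive and finite $\mathcal H^s$ measure can carry a probability measure satisfying \eqref{decay} only if $s$ is an integer. Every non-integer $s$ in Theorem \ref{main} gives a counterexample.
\end{enumerate}

\section{Notation}

\begin{itemize}
\item We put $e(t)=e^{-2\pi it}$ and $\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$. Frequencies are written $\xi=(\xi_1,\xi_2)\in\RR^k\times\RR^m$. The transpose of a matrix $A$ is $A^*$.

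\item The constants in $C_d$ and $O_d(\cdot)$ depend only on $d$. Those in $\lesssim$, $\approx$ and $O(\cdot)$ may also depend on $s$ and on the parameters $g$ and $\varepsilon$ fixed in Section \ref{construction}, but on nothing else.

\item For words $S,T$ over a finite alphabet, $|T|$ is the length of $T$, and $T\succeq S$ means that $S$ is a prefix of $T$. The \emph{parent} of a nonempty word is obtained by deleting its last letter. For an infinite sequence $\omega=(a_1,a_2,\dots)$ we put $\omega|n=(a_1,\dots,a_n)$, and $[T]$ is the set of sequences beginning with $T$.

\item The Hurwitz--Radon theorem \cite{Hurwitz,Radon} states that if $m\leq\rho(k)$, then there is a bilinear map $(u,\eta)\mapsto u\circ\eta$ from $\RR^k\times\RR^m$ to $\RR^k$ with $|u\circ\eta|=|u||\eta|$. We define $A(u):\RR^k\to\RR^m$ by $A(u)^*\eta=u\circ\eta$. Then $A(u)$ is linear in $u$, and
\begin{equation}\label{HR}
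|A(u)^*\eta|=|u||\eta|.
\end{equation}

\item We use Hoeffding's inequality \cite{Hoeffding}, applied to real and imaginary parts. If $Y_j$ are independent complex random variables with mean zero and $|Y_j|\leq\alpha_j$, then for $t>0$,
\[ \PP\Big(\Big|\sum Y_j\Big|>t\Big(\sum\alpha_j^2\Big)^{1/2}\Big)\leq4e^{-t^2/4}. \]
\end{itemize}

\section{Consequences of the Main Theorem}

\subsection{Ranges of Dimensions}

The hypothesis of Theorem \ref{main} depends only on the power of two dividing $k$, which makes it easy to list cases.

\begin{theorem}
Let $s<d$. There is a compactly supported probability measure on $\RR^d$ satisfying \eqref{decay} and \eqref{regular} in each of the following cases:
\begin{enumerate}
\item $d\in\{2,4,8,16\}$ and $s\geq d/2$;
\item $m\in\{1,2,4,8\}$, $d\geq2m$ is a multiple of $m$, and $s\geq d-m$;
\item $d=16^j+8j+1$ and $s\geq16^j$, for some integer $j\geq1$.
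\end{enumerate}
In particular, every positive real number occurs as the codimension $d-s$.
\end{theorem}

\begin{proof}
In (2), $k=d-m$ is a positive multiple of $m$, so $\rho(k)\geq m$. Case (1) is the case $d=2m$ of (2). In (3), take $k=16^j$ and $m=\rho(k)=8j+1$.
\end{proof}

\subsection{Integer Dimensions Beyond the Smooth Range}

The obstruction \eqref{smooth} does not extend from smooth manifolds to Ahlfors regular sets.

\begin{theorem}
Suppose that $k\equiv4\pmod 8$ and $m=4$, or that $k\equiv8\pmod{16}$ and $6\leq m\leq8$. Then $\RR^{k+m}$ carries an Ahlfors $k$-regular probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-k/2}$, although no smooth $k$-dimensional submanifold of $\RR^{k+m}$ is a Salem set.
\end{theorem}

\begin{proof}
The pair $(\rho(k/2)+1,\rho(k))$ is $(3,4)$ in the first case and $(5,8)$ in the second. Thus Theorem \ref{main} applies with $s=k$, while \eqref{smooth} fails.
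\end{proof}

\section{A Cantor Set Built From Tilted Plates}\label{construction}

Fix $k,m,s$ as in Theorem \ref{main}, and put
\[ \beta=\frac{2k}{s}-1,\qquad K=k^2+k+2m+2,\qquad M=K+d+1. \]
Since $k\leq s<d\leq2k$, we have $0<\beta\leq1$. Let $g$ be a power of two which is sufficiently large in terms of $d$ and $s$. Then let $\varepsilon\in(0,1/g]$ be sufficiently small in terms of $d$ and $g$. For $n\geq0$, define
\[ \theta_n=g^{-n},\qquad \ell_n=2^{-\lfloor\beta n\log_2g\rfloor},\qquad r_n=\ell_n\theta_n. \]
A plate of generation $n$ will have length $\ell_n$, thickness $r_n$ and mass $\theta_n^k$. The choice of $\beta$ gives
\begin{equation}\label{mass}
\theta_n^k\approx r_n^{s/2}.
\end{equation}
The ratio $b_n=\ell_{n-1}/\ell_n$ is a power of two with $g^\beta/2\leq b_n\leq g$. The ratio $L_n=r_{n-1}/r_n=b_ng$ is an integer, and is at most $g^2$.

Our alphabet is $\cA=\{0,\dots,g-1\}^k$. A letter will specify a position along the parent plate, a position across it, and a change of slope. It will also specify a small distortion within the plate, which keeps the edges of different plates from being parallel. The next lemma provides the distortions.

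\begin{lemma}\label{design}
There are $k\times k$ matrices $B(a)$, $a\in\cA$, with entries in $[0,1]$, such that the maps
\[ H_a\xi=B(a)^*\xi_1+A(a/g)^*\xi_2 \]
have the following property. For every unit vector $\xi\in\RR^d$ and every ball of radius $1/g$ in $\RR^k$, at most $C_d\log g$ letters $a$ have $H_a\xi$ in the ball.
\end{lemma}

\begin{proof}
Choose all the entries independently and uniformly. Fix a unit vector $\xi$ and a ball $V$ of radius $O_d(1/g)$, and let $N$ be the number of $a$ with $H_a\xi\in V$. We claim that $\EE N=O_d(1)$.

Suppose $|\xi_2|\geq1/2$. By \eqref{HR}, the points $A(a/g)^*\xi_2$ are $1/(2g)$-separated. If $B$ has the common law of the $B(a)$, then
\[ \EE N=\EE\,\#\{a:A(a/g)^*\xi_2\in V-B^*\xi_1\}=O_d(1). \]
Otherwise $|\xi_1|\geq1/2$, and the coordinates of $B(a)^*\xi_1$ are independent with densities at most $2\sqrt k$. Each of the $g^k$ letters is then counted with probability $O_d(g^{-k})$. This proves the claim.

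By independence, $\EE e^N\leq e^{2\EE N}$, so $\PP(N\geq t)\leq C_de^{-t}$. Since $\|H_a\|=O_d(1)$, it suffices to let $\xi$ run over a $1/g$-net of the unit sphere, and the center of $V$ over a $1/g$-net of a ball of radius $O_d(1)$. A union bound over these $O_d(g^{2d})$ pairs finishes the proof.
\end{proof}

For a word $T=(a_1,\dots,a_n)$, put
\[ u_T=\sum_{j=1}^n\theta_ja_j\in[0,1)^k,\qquad G_T=I+\varepsilon\sum_{j=1}^n\theta_{j-1}B(a_j). \]
Define $J_T:\RR^k\to\RR^d$ by $J_Tx=(G_Tx,\varepsilon A(u_T)G_Tx)$, so that
\begin{equation}\label{adjoint}
J_T^*\xi=G_T^*\big(\xi_1+\varepsilon A(u_T)^*\xi_2\big).
\end{equation}
Since $\varepsilon$ is small, $\|J_T\|\leq2$, $\|G_T^{-1}\|\leq2$ and $\varepsilon\|A(u_T)\|\leq1/4$. Moreover,
\begin{equation}\label{nested}
\|J_T-J_S\|\leq C_d\,\varepsilon\,\theta_{|S|}\qquad\text{if }T\succeq S.
\end{equation}

Next we define the positions. For each $n\geq1$, write a letter uniquely as $a=c_n(a)+b_nt_n(a)$, where
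\[ c_n(a)\in\{0,\dots,b_n-1\}^k,\qquad t_n(a)\in\{0,\dots,g/b_n-1\}^k. \]
Call the pair $(c_n(a)\bmod2,\ t_n(a))$ the \emph{label} of $a$ at step $n$. There are at most $(2g/b_n)^k$ labels. Using a grid, choose points $y_n(a)\in[0,1]^m$ so that letters with different labels receive points at distance at least
\[ \lambda_n=\tfrac12(2g/b_n)^{-k/m}. \]
The assumption $s<d$ enters through the inequality
\begin{equation}\label{room}
\lambda_nL_n\geq C_d^{-1}g^{1+\beta-(1-\beta)k/m}=C_d^{-1}g^{2k(d-s)/(sm)}.
\end{equation}

Finally, let $\Gamma_n$ be the group $((\ZZ/L_n\ZZ)^d)^M$. For $w\in\Gamma_n$, let $\tau_n(w)\in\ZZ^d$ be the sum of the representatives in $\{0,\dots,L_n-1\}^d$ of its $M$ components. Suppose that each nonempty word $T$ has been given a \emph{shift} $w_T\in\Gamma_{|T|}$. For $\omega=(a_1,a_2,\dots)$, define
\begin{equation}\label{Phi}
\Phi(\omega)=\sum_{n=1}^\infty\Big(\ell_nJ_{\omega|n-1}c_n(a_n)+r_{n-1}\big(0,y_n(a_n)\big)+\varepsilon r_n\tau_n(w_{\omega|n})\Big).
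\end{equation}
Let $\mu$ be the law of $\Phi(\omega)$ when the letters are independent and uniform. The map $\Phi$ is continuous, so the support of $\mu$ is the compact set $\Phi(\cA^{\mathbb N})$.

Let $p_S$ be the sum of the first $|S|$ terms of \eqref{Phi} for $\omega\in[S]$, and let
\[ x_n(\omega)=\sum_{j>n}\ell_jc_j(a_j). \]
Then $x_n$ is uniform on $[0,\ell_n]^k$ and independent of $\omega|n$. If $|S|=n$ and $\omega\in[S]$, then \eqref{nested} gives
\begin{equation}\label{fine}
\Phi(\omega)=p_S+J_Sx_n(\omega)+r_n\big(0,\,y_{n+1}(a_{n+1})+O_d(1/L_{n+1})\big)+O_d(\varepsilon r_n).
\end{equation}
In particular,
\begin{equation}\label{plate}
\Phi(\omega)=p_S+J_Sx_n(\omega)+O(r_n).
\end{equation}
We call $\Phi([S])$ the \emph{plate} of $S$.

\begin{lemma}\label{AD}
For every choice of shifts, $\mu$ satisfies \eqref{regular}.
\end{lemma}

\begin{proof}
Suppose that $\omega$ and $\omega'$ have a common prefix $S$ of length $n-1$, followed by different letters $a$ and $a'$. We claim that
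\begin{equation}\label{separation}
|\Phi(\omega)-\Phi(\omega')|\gtrsim r_{n-1}.
\end{equation}
If $a$ and $a'$ have different labels, apply the map $P(x,y)=y-\varepsilon A(u_S)x$. It has norm at most $2$ and vanishes on the range of $J_S$. By \eqref{fine},
\[ |P(\Phi(\omega)-\Phi(\omega'))|\geq r_{n-1}(\lambda_n-C_d/L_n-C_d\varepsilon)\geq r_{n-1}\lambda_n/2. \]
Here we used \eqref{room} with $g$ large, and then $\lambda_n\geq\frac12(2g)^{-k}$ with $\varepsilon$ small. If the labels agree, then $c_n(a)$ and $c_n(a')$ are distinct and congruent modulo $2$. Hence $|x_{n-1}(\omega)-x_{n-1}(\omega')|\geq\ell_n\geq r_{n-1}/g$. The first $k$ coordinates of \eqref{fine} now give
\[ |\Phi(\omega)-\Phi(\omega')|\geq r_{n-1}\big(1/(2g)-C_d\varepsilon\big). \]
This proves \eqref{separation}.

Consequently, for a small constant $c>0$, a ball of radius $cr_n$ meets at most one plate of generation $n$. By \eqref{plate}, the sequences mapped into this ball have $x_n$ in a set of diameter $O(r_n)$. The measure of the ball is therefore
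\[ O\big(\theta_n^k(r_n/\ell_n)^k\big)=O(\theta_n^{2k})=O(r_n^s). \]
Conversely, fix $\omega$. The sequences $\omega'\in[\omega|n]$ with $|x_n(\omega')-x_n(\omega)|\leq r_n$ have probability $\gtrsim\theta_n^{2k}\approx r_n^s$. By \eqref{plate}, they are mapped to within $O(r_n)$ of $\Phi(\omega)$. Since $r_{n-1}/r_n\leq g^2$, these two bounds imply \eqref{regular}.
\end{proof}

\section{Reduction to a Single Scale}

It remains to choose the shifts so that \eqref{decay} holds. We do this one generation at a time. Let $\Phi_n$ be the map \eqref{Phi} with $w_T$ replaced by $0$ whenever $|T|>n$, and let $\nu_n$ be its law. Put
\[ \psi_n(\xi)=\frac1{|\Gamma_n|}\sum_{w\in\Gamma_n}e(\varepsilon r_n\tau_n(w)\cdot\xi). \]
For a word $T$ of length $n\geq1$ and for $w\in\Gamma_n$, define
\begin{align*}
f_T(\xi)&=\EE\big(e(\xi\cdot\Phi_{n-1}(\omega))\mid\omega\in[T]\big),\\
X_T(\xi,w)&=f_T(\xi)\big(e(\varepsilon r_n\tau_n(w)\cdot\xi)-\psi_n(\xi)\big).
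\end{align*}
These functions depend only on the shifts of words shorter than $T$. The function $X_T(\xi,\cdot)$ has mean zero on $\Gamma_n$, and
\begin{equation}\label{trivial}
|X_T(\xi,w)|\lesssim\min(1,r_n|\xi|)\,|f_T(\xi)|,\qquad |f_T(\xi)|\leq1.
\end{equation}
Finally, set
\[ \Theta(R)=\begin{cases}R^{3/4-k/2}&\text{if }0<R\leq1,\\ R^K&\text{if }R\geq1.\end{cases} \]

\begin{lemma}\label{single}
Let $n\geq1$, and suppose the shifts of all words shorter than $n$ are given. Then the shifts of the words of length $n$ can be chosen so that
\[ \Big|\sum_{|T|=n}X_T(\xi,w_T)\Big|\lesssim\Theta(r_n|\xi|)\qquad\text{for all }\xi\neq0. \]
The implicit constant is independent of $n$ and of the given shifts.
\end{lemma}

We prove this in the next section, and first deduce the main result from it.

\begin{proof}[Proof of Theorem \ref{main}]
Choose the shifts inductively by Lemma \ref{single}. By Lemma \ref{AD}, only \eqref{decay} needs proof.

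Let $\phi_n=\prod_{j>n}\psi_j$. If $w_j\in\Gamma_j$ are independent and uniform, then $\sum_{j>n}r_j\tau_j(w_j)$ is a sum of $M$ independent uniform points of $[0,r_n]^d$. Therefore
\[ |\phi_n(\xi)|\lesssim(1+r_n|\xi|)^{-M}. \]
As $n\to\infty$, we have $\phi_n\to1$ and $\widehat\nu_n\to\widehat\mu$ pointwise. Since $\phi_{n-1}=\psi_n\phi_n$, telescoping gives
\begin{align*}
\widehat\mu(\xi)&=\phi_0(\xi)\widehat\nu_0(\xi)+\sum_{n\geq1}\phi_n(\xi)\big(\widehat\nu_n(\xi)-\psi_n(\xi)\widehat\nu_{n-1}(\xi)\big)\\
&=\phi_0(\xi)\widehat\nu_0(\xi)+\sum_{n\geq1}\phi_n(\xi)\,\theta_n^k\sum_{|T|=n}X_T(\xi,w_T).
\end{align*}
Write $R_n=r_n|\xi|$. Using \eqref{mass}, $k\leq s<d$ and $M=K+d+1$, we obtain
\[ |\xi|^{s/2}|\widehat\mu(\xi)|\lesssim1+\sum_{n\geq1}\frac{R_n^{s/2}\Theta(R_n)}{(1+R_n)^M}\lesssim1+\sum_{n\geq1}\min(R_n^{3/4},R_n^{-1})\lesssim1, \]
because $R_{n+1}\leq R_n/2$.
\end{proof}

\section{Square Root Cancellation Without a Logarithm}

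Fix $n\geq1$ and the shifts of the words shorter than $n$. In this section $T$ and $T'$ always denote words of length $n$. A word $S$ with $|S|\leq n$ has \emph{height} $h=n-|S|$, so there are $g^{kh}$ words $T\succeq S$. For $\xi\neq0$, write
\[ R=r_n|\xi|,\qquad v_T=\ell_nJ_T^*\xi. \]
The vector $v_T$ measures how much the wave $e(\xi\cdot x)$ oscillates along the plate of $T$.

Call a word $S$ of height $h$ \emph{resonant} for $\xi$ if $|v_T|\leq2Rg^h$ for some $T\succeq S$. The parent of a resonant word is resonant. The empty word is resonant, since $|v_T|\leq2\ell_n|\xi|=2Rg^n$. Call $S$ a \emph{boundary word} for $\xi$ if it is not resonant but its parent is. Then every $T$ either is resonant or extends exactly one boundary word.

The proof of Lemma \ref{single} rests on three facts. The first says that resonant words are few enough for the triangle inequality.

\begin{lemma}\label{resonant}
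For each $\xi\neq0$, there are $O(1)$ resonant words of each height.
\end{lemma}

The second says that the plates below a boundary word are small in square sum.

\begin{lemma}\label{variance}
If $S$ has height $h$ and is not resonant for $\xi$, then
\[ \sum_{T\succeq S}\max_w|X_T(\xi,w)|^2\lesssim g^{-h/4}\Theta(R)^2. \]
\end{lemma}

The third turns square sum bounds into cancellation, with a loss depending on $h$ but not on $n$. Given a finite abelian group $\Gamma$, a \emph{test} at a word $S$ is a family $\chi=(\chi_T)_{T\succeq S}$ of complex functions on $\Gamma$, each with mean zero.

\begin{lemma}\label{tree}
Let $N\geq\max(2,|\cA|,|\Gamma|)$. Suppose that for each $h$, at most $N^{h+1}$ tests are given at each word of height $h$. Then there are $w_T\in\Gamma$ such that every given test $\chi$, at a word $S$ of any height $h$, satisfies
\[ \Big|\sum_{T\succeq S}\chi_T(w_T)\Big|\leq e^{C\log^2(h+2)}\Big(\sum_{T\succeq S}\|\chi_T\|_\infty^2\Big)^{1/2}. \]
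The constant $C$ depends only on $N$.
\end{lemma}

We prove Lemmas \ref{resonant} and \ref{variance} later in this section, and Lemma \ref{tree} in the appendix.

\begin{proof}[Proof of Lemma \ref{single}]
Put $Y_S(\xi)=\sum_{T\succeq S}X_T(\xi,w_T)$. It suffices to choose the shifts so that
\begin{equation}\label{goal}
|Y_S(\xi)|\lesssim g^{-h/16}\Theta(R)
\end{equation}
whenever $S$ is a boundary word of height $h$ for $\xi$. Indeed, Lemma \ref{resonant} shows that there are $O(1)$ boundary words of each height, so together they contribute $O(\Theta(R))$. The $O(1)$ resonant words $T$ contribute $O(\min(1,R))=O(\Theta(R))$, by \eqref{trivial}.

Two ranges of $R$ need no cancellation. By \eqref{trivial}, $|Y_S(\xi)|\lesssim g^{kh}\min(1,R)$ for all shifts. If $R\geq g^h$, then
\[ g^{kh}\leq g^{-h}R^{k+1}\leq g^{-h}\Theta(R). \]
If $R\leq g^{-3h}$, then
\[ g^{kh}R=g^{kh}R^{1/4+k/2}\Theta(R)\leq g^{-h}\Theta(R). \]
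So let $\Omega_S$ be the set of $\xi$ such that $S$ is a boundary word for $\xi$ and $g^{-3h}<R<g^h$. This set does not depend on the shifts, and on it $\Theta(R)\geq g^{-h}$.

We now discretize $\Omega_S$ using a number of points that depends only on $h$. Give $\RR^d$ the norm
\[ \|\xi\|_S=\ell_n|J_S^*\xi|+r_n|\xi|. \]
If $\xi\in\Omega_S$, then the parent of $S$ is resonant, so \eqref{nested} gives $\ell_n|J_S^*\xi|\lesssim Rg^h$. Hence $\|\xi\|_S\lesssim g^{2h}$. Let $\delta=\frac12g^{-(k+4)h}$, and let $\mathcal N_S$ be a maximal $\delta$-separated subset of $\Omega_S$ in this norm. Comparing volumes of balls gives $|\mathcal N_S|\lesssim g^{d(k+6)h}$.

Apply Lemma \ref{tree} with $\Gamma=\Gamma_n$ and with the tests $(X_T(\xi',\cdot))_{T\succeq S}$ for $\xi'\in\mathcal N_S$. Since $|\Gamma_n|\leq g^{2dM}$, we may take $N=O(1)$. Together with Lemma \ref{variance}, this gives shifts such that, for all $S$ and all $\xi'\in\mathcal N_S$,
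\begin{equation}\label{net}
|Y_S(\xi')|\lesssim e^{C\log^2(h+2)}g^{-h/8}\Theta(r_n|\xi'|)\lesssim g^{-h/16}\Theta(r_n|\xi'|).
\end{equation}

To pass to all of $\Omega_S$, note that $Y_S$ is the Fourier transform of a signed measure of total variation at most $2g^{kh}$. By \eqref{plate}, there is a point $p$ such that every $y$ in its support has the form $p+J_Sx+O(r_{n-h})$ with $x\in[0,\ell_{n-h}]^k$. Since $\ell_{n-h}\leq g^h\ell_n$ and $r_{n-h}\leq g^{2h}r_n$, we have $|\zeta\cdot(y-p)|\lesssim g^{2h}\|\zeta\|_S$ for all $\zeta\in\RR^d$. Given $\xi\in\Omega_S$, choose $\xi'\in\mathcal N_S$ with $\|\xi-\xi'\|_S\leq\delta$. Then
\[ \big||Y_S(\xi)|-|Y_S(\xi')|\big|\lesssim g^{(k+2)h}\delta\leq g^{-2h}\leq g^{-h}\Theta(R). \]
Also $|r_n|\xi'|-R|\leq\delta\leq R/2$, so $\Theta(r_n|\xi'|)\approx\Theta(R)$. Thus \eqref{net} implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{resonant}]
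If $|v_T|\leq2Rg^h$, then \eqref{adjoint} and $\|G_T^{-1}\|\leq2$ give
\begin{equation}\label{normal}
|\xi_1+\varepsilon A(u_T)^*\xi_2|\leq4\theta_{n-h}|\xi|.
\end{equation}
Suppose first that $|\xi_2|<|\xi|/2$. The left side of \eqref{normal} is then at least $|\xi|/2$. So resonant words of height $h$ can exist only if $\theta_{n-h}\geq1/8$, and in that case there are at most $8^k$ words of height $h$.

Now suppose that $|\xi_2|\geq|\xi|/2$. If $T$ and $T'$ both satisfy \eqref{normal}, then subtracting and using \eqref{HR} gives $|u_T-u_{T'}|\leq16\theta_{n-h}/\varepsilon$. As $S$ runs over the words of height $h$, the points $u_S$ are distinct elements of $\theta_{n-h}\ZZ^k$, and $u_T\in u_S+[0,\theta_{n-h})^k$ for $T\succeq S$. Hence only $O(1)$ such words are resonant.
\end{proof}

For Lemma \ref{variance}, we compare the sum over $T$ with an integral over the values of $v_T$. Let $\mathcal Q$ be the family of cubes $q+[0,1)^k$ with $q\in\ZZ^k$. We first show that the vectors $v_T$ are well spread among these cubes. This is where the matrices $B(a)$ are needed.

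\begin{lemma}\label{multiplicity}
If $S$ has height $h$, $\xi\neq0$ and $Q\in\mathcal Q$, then
\[ \#\{T\succeq S:v_T\in Q\}\lesssim g^{h/4}(1+1/R)^k. \]
\end{lemma}

\begin{proof}
Let $W$ be a word of length $j<n$, and let $a$ be a letter. By \eqref{adjoint},
\begin{align*}
J_{Wa}^*\xi-J_W^*\xi&=\varepsilon\theta_j\Big(B(a)^*\big(\xi_1+\varepsilon A(u_{Wa})^*\xi_2\big)+G_W^*A(a/g)^*\xi_2\Big)\\
&=\varepsilon\theta_j\big(H_a\xi+O_d(\varepsilon|\xi|)\big).
\end{align*}
Combining this with \eqref{nested} and $\varepsilon\leq1/g$, we see that every $T\succeq Wa$ satisfies
\[ v_T=\ell_nJ_W^*\xi+\varepsilon Rg^{n-j}\big(H_a(\xi/|\xi|)+O_d(1/g)\big). \]
Suppose that $\varepsilon Rg^{n-j}\geq g$. The condition $v_T\in Q$ then confines $H_a(\xi/|\xi|)$ to a ball of radius $O_d(1/g)$ which does not depend on $a$ or $T$. By Lemma \ref{design}, given $W$, at most $C_d\log g\leq g^{1/4}$ letters $a$ are possible, since $g$ is large.

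Let $j_0$ be the number of indices $j<n$ with $\varepsilon Rg^{n-j}<g$. Then $g^{j_0}\leq\max(1,g/(\varepsilon R))$. At these indices we allow all $g^k$ letters. Choosing the last $h$ letters of $T$ in order, we find at most $g^{h/4}g^{kj_0}$ possibilities.
\end{proof}

Next we bound the Fourier tails of the plates. The point is that all the quantities $|f_T(\xi)|$ are values of the modulus of a single Fourier transform in a space of higher dimension.

\begin{lemma}\label{tail}
Fix $\xi\neq0$. For $Q\in\mathcal Q$, let $F_Q$ be the maximum of $|f_T(\xi)|$ over all $T$ with $v_T\in Q$, and let $F_Q=0$ if there are none. Then for every $D>0$,
\[ \sum_{Q\not\subset B(0,D)}F_Q^2\lesssim(1+R)^KD^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $\omega\in[T]$, and abbreviate $c_j=c_j(a_j)$ and $y_j=y_j(a_j)$. For $j>n$, write
\[ u_{\omega|j-1}=u_T+\theta_nU_j,\qquad G_{\omega|j-1}=G_T+\theta_nV_j. \]
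The vector $U_j$ and the matrix $V_j$ are bounded, and depend only on $a_{n+1},\dots,a_{j-1}$. Expanding the definition of $J_{\omega|j-1}$ gives
\begin{align*}
\xi\cdot(J_{\omega|j-1}-J_T)c_j=\theta_n\Big(&\big(\xi_1+\varepsilon A(u_T)^*\xi_2\big)\cdot V_jc_j\\
&+\varepsilon\,\xi_2\cdot A(U_j)G_Tc_j+\varepsilon\theta_n\,\xi_2\cdot A(U_j)V_jc_j\Big).
\end{align*}
The middle term is a linear function of $U_j\otimes c_j$. So put $x=x_n(\omega)/\ell_n$ and
\[ Z=\sum_{j>n}\Big(\frac{\ell_j}{\ell_n}V_jc_j,\ \frac{\ell_j}{\ell_n}U_j\otimes c_j,\ \frac{\ell_j}{\ell_n}A(U_j)V_jc_j,\ \frac{r_{j-1}}{r_n}y_j\Big)\in\RR^{K-2}. \]
On $[T]$, the function $\xi\cdot\Phi_{n-1}$ equals a constant plus $v_T\cdot x+z_T\cdot Z$, for a vector $z_T$ with $|z_T|\lesssim R$. The law of $(x,Z)$ does not depend on $T$. Hence
\[ |f_T(\xi)|=|F(v_T,z_T)|,\qquad\text{where }F(v,z)=\EE\,e(v\cdot x+z\cdot Z). \]

Fix $z$ with $|z|\lesssim1+R$ and a multi-index $\alpha\in\{0,1\}^{k+K-2}$. Since $x$ is uniform on $[0,1]^k$, the function $v\mapsto\partial^\alpha F(v,z)$ is the Fourier transform of
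\[ \varphi(x')=(-2\pi i)^{|\alpha|}\,\EE\big((x,Z)^\alpha e(z\cdot Z)\mid x=x'\big)\,\mathbf 1_{[0,1]^k}(x'). \]
This function is bounded. Almost surely $x$ determines the digits $c_j$, so the conditional expectation is an average over the independent digits $t_j(a_j)$. For $i\geq n$, the terms of $Z$ with $j\leq i$ depend only on $a_{n+1},\dots,a_i$, and the others sum to $O(\ell_i/\ell_n)$. Consequently, on each cube of the grid of side $\sigma=\ell_i/\ell_n$, the essential oscillation of $\varphi$ is $O((1+R)\sigma)$.

Given $t\in\RR^k$ with $0<|t|\leq1$, choose $i$ so that $\sigma\approx|t|^{1/2}$. The points $x'$ within distance $1$ of $[0,1]^k$ for which $x'$ and $x'+t$ lie in different grid cubes have measure $O(|t|/\sigma)$. Thus
\[ \|\varphi(\cdot+t)-\varphi\|_2^2\lesssim(1+R)^2\sigma^2+|t|/\sigma\lesssim(1+R)^2|t|^{1/2}. \]
Suppose $D\geq2\sqrt k$, so that each cube $Q\not\subset B(0,D)$ lies in $\{|v|\geq D/2\}$. For such $v$, the average of $|e(v\cdot t)-1|^2$ over $|t|\leq1/D$ is $\gtrsim1$. Plancherel's theorem therefore gives
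\begin{equation}\label{L2}
\sum_{Q\not\subset B(0,D)}\int_Q|\partial^\alpha F(v,z)|^2\,dv\lesssim(1+R)^2D^{-1/2}.
\end{equation}
For $D<2\sqrt k$, the same bound follows from $\|\varphi\|_2\lesssim1$.

Finally, cover the points $z_T$ by $O((1+R)^{K-2})$ unit cubes $Q'$. The fundamental theorem of calculus, applied in each variable, gives
\[ \sup_{Q\times Q'}|F|^2\lesssim\sum_\alpha\int_{Q'}\int_Q|\partial^\alpha F(v,z)|^2\,dv\,dz. \]
Summing over $Q$ and $Q'$ and applying \eqref{L2} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
Since $S$ is not resonant, $|v_T|>2Rg^h$ for all $T\succeq S$. Apply \eqref{trivial}, Lemma \ref{multiplicity}, and Lemma \ref{tail} with $D=Rg^h$. They give
\[ \sum_{T\succeq S}\max_w|X_T(\xi,w)|^2\lesssim\min(1,R)^2\,g^{h/4}(1+1/R)^k\,(1+R)^K(Rg^h)^{-1/2}. \]
The right side is $O(g^{-h/4}R^{3/2-k})$ for $R\leq1$, and $O(g^{-h/4}R^K)$ for $R\geq1$. In both cases it is $O(g^{-h/4}\Theta(R)^2)$.
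\end{proof}

The obstacle to extending the method is Lemma \ref{resonant}. In Lemma \ref{multiplicity} we could afford to lose a factor $C_d\log g$ in each generation, so a random choice of matrices was enough. In Lemma \ref{resonant}, a constant loss in each generation would accumulate to a power of $|\xi|$. The identity \eqref{HR} is what prevents this, and we know no substitute for it when $m>\rho(k)$.

\section{Appendix: Choosing Shifts on a Tree}

It remains to prove Lemma \ref{tree}. We work from small blocks of words to large ones. Within each block we control the tests simultaneously for all common translates of its shifts, so that the whole block can be translated at random in the next step.

\begin{proof}[Proof of Lemma \ref{tree}]
Let $h_0=0$ and $h_i=\min(2^{i-1},n)$ for $i\geq1$, stopping when $h_i=n$. An \emph{$i$-block} is the set of words of length $n$ extending a given word of height $h_i$. The \emph{height} of a test is the height of the word $S$ at which it is given. We extend the test by setting $\chi_T=0$ when $T$ does not extend $S$. For a block $P$ and the current values of the $w_T$, define
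\[ \|\chi\|_P=\max_{\gamma\in\Gamma}\Big|\sum_{T\in P}\chi_T(w_T+\gamma)\Big|. \]
This quantity does not change if the same element of $\Gamma$ is added to every $w_T$ with $T\in P$.

Start with $w_T=0$ for all $T$. At step $i\geq1$, treat each $i$-block $P$ as follows. For every $(i-1)$-block $P'\subset P$, choose an independent uniform element of $\Gamma$, and add it to all $w_T$ with $T\in P'$. We claim that, for a constant $C_0\geq1$ depending only on $N$, some outcome satisfies
\begin{equation}\label{step}
\|\chi\|_P^2\leq C_0h\sum_{P'\subset P}\|\chi\|_{P'}^2
\end{equation}
for all given tests $\chi$ of all heights $h>h_{i-1}$.

Indeed, fix $\chi$ and $\gamma$. The sums $\sum_{T\in P'}\chi_T(w_T+\gamma)$ are independent, have mean zero, and are bounded by the numbers $\|\chi\|_{P'}$, which this step does not alter. By Hoeffding's inequality and a union bound over $\gamma$, \eqref{step} fails with probability at most $4Ne^{-C_0h/4}$. Since $h_i\leq2h$, at most $N^h$ words of height $h$ have an extension in $P$. So at most $N^{2h+1}$ tests of height $h$ are nonzero on $P$. The claim follows once $C_0$ is so large that
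\[ \sum_{h\geq1}4N^{2h+2}e^{-C_0h/4}<1. \]
Fix such an outcome in each $i$-block, and go on to the next step.

Now consider a given test $\chi$ of height $h$. If $h=0$, the required bound is trivial. Otherwise, let $i$ be the least index with $h_i\geq h$, so that $i\leq\log_2h+2$. The test is supported in a single $i$-block $P$, and \eqref{step} applies to it at each of the steps $1,\dots,i$. The $0$-blocks are singletons, with $\|\chi\|_{\{T\}}=\|\chi_T\|_\infty$. Hence after step $i$,
\[ \|\chi\|_P^2\leq(C_0h)^i\sum_T\|\chi_T\|_\infty^2. \]
Later steps do not change $\|\chi\|_P$. Since $(C_0h)^{i/2}\leq e^{C\log^2(h+2)}$ for a constant $C$ depending only on $N$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bluhm} C. Bluhm, \emph{Random recursive construction of Salem sets}, Ark. Mat. \textbf{34} (1996), 51--63.

\bibitem{Chen} X. Chen, \emph{Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1959--1977.

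\bibitem{ChenSeeger} X. Chen and A. Seeger, \emph{Convolution powers of Salem measures with applications}, Canad. J. Math. \textbf{69} (2017), 284--320.

\bibitem{DensonPatterns} J. Denson, \emph{Large Salem sets avoiding nonlinear configurations}, arXiv preprint, 2021.

\bibitem{DensonManifold} J. Denson, \emph{The maximum codimension of a Salem submanifold}, arXiv:2606.25157.

\bibitem{FraserNguyen} R. Fraser and T. Nguyen, \emph{Sharp Fourier decay estimates for measures supported on the well-approximable numbers}, arXiv:2409.02854.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Hurwitz} A. Hurwitz, \emph{\"Uber die Komposition der quadratischen Formen}, Math. Ann. \textbf{88} (1923), 1--25.

\bibitem{Kahane} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

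\bibitem{Korner} T. W. K\"orner, \emph{On the theorem of Iva\v{s}ev-Musatov II}, Ann. Inst. Fourier \textbf{28} (1978), 123--142.

\bibitem{Mattila} P. Mattila, \emph{Hausdorff dimension, projections, and the Fourier transform}, Publ. Mat. \textbf{48} (2004), 3--48.

\bibitem{Mitsis} T. Mitsis, \emph{A Stein--Tomas restriction theorem for general measures}, Publ. Math. Debrecen \textbf{60} (2002), 89--99.

\bibitem{OT} V. Ovsienko and S. Tabachnikov, \emph{On fibrations with flat fibres}, Bull. Lond. Math. Soc. \textbf{45} (2013), 625--632.

\bibitem{Radon} J. Radon, \emph{Lineare Scharen orthogonaler Matrizen}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.

\bibitem{Salem} R. Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{A class of random Cantor measures, with applications}, arXiv:1603.08156.

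\end{thebibliography}

\end{document}
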